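\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}^s_0}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Generic simplicity for the fractional Laplacian]
{An elementary proof of generic simplicity for the eigenvalues of the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fall, Ghimenti, Micheletti and Pistoia showed that a bounded $C^{1,1}$ domain can be
deformed, by a map arbitrarily $C^1$-close to the identity, so that every Dirichlet
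eigenvalue of $(-\Delta)^s$, $0<s<1$, becomes simple. We give a short proof which needs
neither the fractional Pohozaev identity nor any regularity theory for eigenfunctions.
A small ball placed away from the domain splits a multiple eigenvalue, and analytic
continuation transfers the splitting to small deformations. In dimension $n\ge2$ the
proof applies to every nonempty bounded open set.
\end{abstract}

\keywords{Fractional Laplacian, simple eigenvalues, domain perturbation, analytic continuation}
\subjclass[2020]{35R11, 35P05, 47A55}
\maketitle

\section{Introduction and statement of the result}

Let $s\in(0,1)$ and let $\Omega\subset\R^n$ be a nonempty bounded open set. We study the
multiplicity of the eigenvalues of
\begin{equation}\label{eq:pb}
(-\Delta)^s\varphi=\lambda\varphi\ \text{ in }\Omega,\qquad
\varphi=0\ \text{ in }\R^n\smallsetminus\Omega .
\end{equation}
The problem is understood weakly. Let $\Hs(\Omega)$ be the space of real functions in
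$H^s(\R^n)$ that vanish a.e.\ outside $\Omega$, with the scalar product
\begin{equation}\label{eq:form}
\E(u,v)=\frac{C_{n,s}}2\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy
=\int|\xi|^{2s}\,\hat u\,\overline{\hat v}\,d\xi .
\end{equation}
Here $C_{n,s}>0$ is the usual constant and $\hat u$ is the unitary Fourier transform. A
solution of \eqref{eq:pb} is a function $\varphi\in\Hs(\Omega)$ with
$\E(\varphi,v)=\lambda\int\varphi v$ for all $v\in\Hs(\Omega)$. We abbreviate $\E(u,u)$
to $\E(u)$, and likewise for other forms, and we write $\|\cdot\|$ for the $L^2$ norm.

Multiplication by a $C_c^\infty$ function preserves $H^s(\R^n)$, and $\Hs(\Omega)$ embeds
compactly in $L^2$; see \cite{DPV} for these facts and for \eqref{eq:form}. Hence the
eigenvalues, repeated according to multiplicity, form a sequence
$0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots\to\infty$, and
\begin{equation}\label{eq:minmax}
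\lambda_j(\Omega)=\min_{\dim Z=j}\ \max_{0\ne u\in Z}\frac{\E(u)}{\|u\|^2}
=\max_{\codim Z<j}\ \inf_{0\ne u\in Z}\frac{\E(u)}{\|u\|^2},
\end{equation}
where $Z$ runs over subspaces of $\Hs(\Omega)$. We put $\lambda_0=0$.

For the Laplacian, generic simplicity goes back to Micheletti \cite{M}, Albert \cite{A}
and Uhlenbeck \cite{U}. For \eqref{eq:pb} on bounded $C^{1,1}$ domains it was proved by
Fall, Ghimenti, Micheletti and Pistoia \cite[Theorem~1]{FGMP}. They express the first
variation of a multiple eigenvalue through the boundary values of
$\varphi/\dist(\cdot,\partial\Omega)^s$. This step rests on the boundary regularity
theory and the Pohozaev identity of Ros-Oton and Serra \cite{RS1,RS2}, and on the
generalized identity of Djitte, Fall and Weth \cite{DFW}. For an interval,
Kwa\'snicki \cite{K} reduced the argument to a few lines based on \cite{RS2}, and
Kwa\'snicki and Wszo\l a \cite{KW} found an independent proof by Dirichlet--Neumann
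bracketing. For $n\ge2$ we know of no earlier proof that avoids the boundary theory.

Our purpose is to give such a proof. Let $C^1=C^1(\R^n,\R^n)$ be the Banach space of
bounded maps with bounded continuous derivative, normed by
$\|\psi\|_{C^1}=\max\{\sup|\psi|,\sup|D\psi|\}$, and set $\Omega_\psi=(I+\psi)(\Omega)$.

\begin{thm}\label{thm:main}
Let $s\in(0,1)$ and let $\Omega\subset\R^n$ be a nonempty bounded open set, which is an
interval if $n=1$. For every $\varepsilon>0$ there is $\psi\in C^1$ with
$\|\psi\|_{C^1}<\varepsilon$ such that
\[
\lambda_1(\Omega_\psi)<\lambda_2(\Omega_\psi)<\lambda_3(\Omega_\psi)<\cdots .
\]
\end{thm}

Every bounded $C^{1,1}$ domain satisfies the hypothesis, so this contains
\cite[Theorem~1]{FGMP}. If domains are allowed to be disconnected, the only additional
$C^{1,1}$ sets are finite unions of intervals, and these are treated in the Appendix. On
an interval one can take $\psi=0$, by the following result \cite[Corollary~2]{FGMP},
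which we also prove from scratch.

\begin{thm}\label{thm:interval}
If $\Omega$ is a bounded interval, then \eqref{eq:pb} has no multiple eigenvalue.
\end{thm}

The idea for $n\ge2$ is to test a multiple eigenvalue with a large deformation instead of
an infinitesimal one. Since the operator is nonlocal, a small ball $B$ away from $\Omega$
interacts with $\Omega$. To leading order the interaction has rank one, so it splits the
eigenvalue. The set $\Omega\cup B$ is a limit of deformations of $\Omega$, obtained by
pulling out a thin filament and inflating its tip. A multiplicity that survived all small
deformations would, by analyticity, survive these as well, which is impossible. No shape
derivative is computed. Besides the facts recalled above, we use only Riesz projections,
Baire's theorem, and the analyticity of the Fourier transform of a compactly supported
distribution.

Several ingredients have precedents. The pull-back to a fixed domain and the reduction
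to a single eigenvalue are as in \cite{FGMP,M,A}. Analytic continuation along large
deformations was used to prove generic properties of the Laplacian by Hillairet and Judge
\cite{HJ} and by Privat and Sigalotti \cite{PS}. The filament is the familiar dumbbell
construction, and Lemma~\ref{lem:stab} is a stability statement of a standard kind; compare
\cite{AFN}. Lemma~\ref{lem:ext} is a weak form of antilocality \cite{SG}.
Lemma~\ref{lem:ball} is an exterior counterpart of the splitting by a small hole, due to
Flucher \cite{F} for the Laplacian and to Felli, Roychowdhury and Siclari \cite{FRS} for
\eqref{eq:pb}. The use of primitives in the proof of Theorem~\ref{thm:interval} is a
continuous analogue of the shift argument for multiple eigenvalues of Toeplitz matrices
\cite{DG}. No result of these papers is assumed below.

Section~\ref{sec:domain} deals with the continuity of the eigenvalues and
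Section~\ref{sec:cont} with analytic continuation. In Section~\ref{sec:split} we split one
eigenvalue. Theorems~\ref{thm:main} and~\ref{thm:interval} are proved in
Sections~\ref{sec:main} and~\ref{sec:interval}.

\section{Domain perturbations}\label{sec:domain}

A map from an open subset of a normed space to a Banach space will be called
\emph{analytic} if it is continuous and its restriction to each line is real analytic.
For $\psi\in C^1$ and $F=I+\psi$, put
\[
J_\psi(x)=\det DF(x),\qquad G_\psi(x,y)=\frac{|F(x)-F(y)|^2}{|x-y|^2}.
\]
These are continuous polynomials in $\psi$ with values in $L^\infty$. Therefore
\[
\U=\{\psi\in C^1:\ \inf J_\psi>0,\ \inf G_\psi>0\}
\]
is an open set containing $0$. For $\psi\in\U$ the map $F$ is injective and its image is
open and closed, so $F$ is a bi-Lipschitz diffeomorphism of $\R^n$. The substitution
$u\mapsto u\circ F$ identifies $\Hs(\Omega_\psi)$ with $\Hs(\Omega)$, and it turns $\E$ and
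the $L^2$ product into
\begin{align*}
\mathcal B_\psi(u,v)&=\frac{C_{n,s}}2\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,
\frac{J_\psi(x)J_\psi(y)}{G_\psi(x,y)^{n/2+s}}\,dx\,dy,\\
\mathcal M_\psi(u,v)&=\int uv\,J_\psi\,dx .
\end{align*}
The two weights have positive infima and, by the binomial series, are analytic maps
$\U\to L^\infty$. So $\mathcal B_\psi$ and $\mathcal M_\psi$ are analytic families of
bounded forms on $\Hs(\Omega)$, and $\mathcal B_\psi$ is coercive. By \eqref{eq:minmax},
each $\lambda_j(\Omega_\psi)$ is continuous on $\U$.

The eigenvalues are also stable when we add a set of small measure and remove a set
concentrated near a point.

\begin{lem}\label{lem:stab}
Let $n\ge2$ and $p\in\R^n$. Let $A$ and $A_m$ be nonempty open subsets of a fixed ball with
\[
|A_m\smallsetminus A|\to0,\qquad A\smallsetminus A_m\subset B_{\delta_m}(p),\qquad\delta_m\to0 .
\]
Then $\lambda_j(A_m)\to\lambda_j(A)$ for every $j$.
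\end{lem}

\begin{proof}
Bounded functions are dense in $\Hs(A)$, by truncation and dominated convergence. Fix
$\theta\in C_c^\infty(\R^n)$ equal to $1$ near $0$, and set
$\theta_\delta(x)=\theta((x-p)/\delta)$. For bounded $u\in\Hs(A)$,
\[
\E(\theta_\delta u)\le2\|u\|_\infty^2\,\delta^{n-2s}\E(\theta)
+C_{n,s}\iint\theta_\delta(x)^2\,\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dx\,dy ,
\]
which tends to $0$ with $\delta$. Hence the functions that vanish near $p$ are dense in
$\Hs(A)$. Each of them lies in $\Hs(A_m)$ for large $m$, so \eqref{eq:minmax} gives
$\limsup\lambda_j(A_m)\le\lambda_j(A)$.

Now pass to a subsequence along which $\lambda_j(A_m)$ tends to its lower limit $\Lambda$,
and the first $j$ orthonormal eigenfunctions of $A_m$ converge weakly in $H^s$ and
strongly in $L^2$. The limits are orthonormal in $L^2$. They vanish a.e.\ outside $A$,
because $|A_m\smallsetminus A|\to0$. On their span, $\E(u)\le\Lambda\|u\|^2$ by lower
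semicontinuity. Thus $\lambda_j(A)\le\Lambda$.
\end{proof}

\section{A continuation result}\label{sec:cont}

A multiplicity that persists locally also persists globally, as long as the eigenvalues
involved stay apart from the rest of the spectrum.

\begin{lem}\label{lem:cont}
Let $1\le k<l$, let $Y$ be a linear subspace of $C^1$, and let $\V\subset\U\cap Y$ be
connected and open in $Y$. Assume that
\begin{equation}\label{eq:gap}
\lambda_{k-1}(\Omega_\psi)<\lambda_k(\Omega_\psi)\quad\text{and}\quad
\lambda_l(\Omega_\psi)<\lambda_{l+1}(\Omega_\psi)
\end{equation}
for all $\psi\in\V$. If $\lambda_k(\Omega_\psi)=\lambda_l(\Omega_\psi)$ on a nonempty open
subset of $\V$, then this equality holds on all of $\V$.
\end{lem}

\begin{proof}
Identify bounded forms on $\Hs(\Omega)$ with operators by means of $\E$. Then
$T_\psi=\mathcal B_\psi^{-1}\mathcal M_\psi$ is analytic in $\psi$. It is compact and
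selfadjoint for $\mathcal B_\psi$, with eigenvalues $\mu_j=1/\lambda_j(\Omega_\psi)$.

For $\psi$ near a given $\psi_0\in\V$, a fixed circle $\Gamma\subset\mathbb C$ encloses
$\mu_k,\dots,\mu_l$ and leaves the rest of the spectrum outside, by \eqref{eq:gap}. The
Riesz projection $P_\psi=\frac1{2\pi i}\oint_\Gamma(z-T_\psi)^{-1}dz$ is analytic and has
rank $\nu=l-k+1$. Applying $P_\psi$ to a basis of the range of $P_{\psi_0}$ gives, for
$\psi$ near $\psi_0$, an analytic basis of the range of $P_\psi$. In this basis $T_\psi$
acts by an analytic $\nu\times\nu$ matrix $N_\psi$ with eigenvalues $\mu_k,\dots,\mu_l$.
It follows that
\[
d(\psi):=\sum_{k\le i<j\le l}(\mu_i-\mu_j)^2=\nu\tr(N_\psi^2)-(\tr N_\psi)^2
\]
is analytic on $\V$. It vanishes exactly where
$\lambda_k(\Omega_\psi)=\lambda_l(\Omega_\psi)$.

If $d$ vanishes near one point of an open ball contained in $\V$, then it vanishes on
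every chord through that point, hence on the ball. So the interior of $\{d=0\}$ is both
open and closed in $\V$.
\end{proof}

\section{Splitting of a single eigenvalue}\label{sec:split}

In this section $n\ge2$ and $\lambda$ is a multiple eigenvalue on $\Omega$:
\begin{equation}\label{eq:mult}
\lambda_{k-1}(\Omega)<\lambda=\lambda_k(\Omega)=\dots=\lambda_l(\Omega)<\lambda_{l+1}(\Omega),
\qquad k<l .
\end{equation}
We fix $L^2$-orthonormal eigenfunctions $\varphi_j$ for the eigenvalues
$\lambda_j(\Omega)$, and we set $q(u,v)=\E(u,v)-\lambda\int uv$. If $u\in\Hs(\Omega)$, and
$z\in H^s(\R^n)$ has compact support disjoint from $\overline\Omega$, then
\eqref{eq:form} gives
\begin{equation}\label{eq:R}
q(u,z)=\E(u,z)=-\int z\,Ru,\qquad
Ru(y):=C_{n,s}\int_\Omega\frac{u(x)}{|x-y|^{n+2s}}\,dx .
\end{equation}

\begin{lem}\label{lem:ext}
If $0\ne u\in\Hs(\Omega)$, then $Ru$ is not identically zero in
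$\R^n\smallsetminus\overline\Omega$.
\end{lem}

\begin{proof}
Otherwise, by \eqref{eq:R}, the distribution $f$ with $\hat f=|\xi|^{2s}\hat u$ is
supported in $\overline\Omega$. Then $\hat f$ and $\hat u$ are both real analytic.
Restrict them to a line through $0$ on which $\hat u\not\equiv0$. Their quotient shows
that $|t|^{2s}=t^Ng(t)$ for small $t\neq0$, with $N\in\mathbb Z$, $g$ analytic and
$g(0)\ne0$. This forces $N=2s$ and, on comparing the two signs of $t$, that $N$ is even.
But $0<2s<2$.
\end{proof}

From now on $x_0\notin\overline\Omega$ is a point with $R\varphi_k(x_0)\ne0$, and
$B_r=B_r(x_0)$.

\begin{lem}\label{lem:ball}
For all small $r>0$ we have $\lambda_k(\Omega\cup B_r)<\lambda_{k+1}(\Omega\cup B_r)$.
\end{lem}

\begin{proof}
Below, $c$ and $C$ are positive constants independent of $r$. A smooth cutoff shows that
the elements of $\Hs(\Omega\cup B_r)$ are the sums $u+z$ with $u\in\Hs(\Omega)$ and
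$z\in\Hs(B_r)$. Put $\beta(u)=Ru(x_0)$. On $B_r$ we have $|Ru-\beta(u)|\le Cr\|u\|$, so
\eqref{eq:R} yields
\begin{equation}\label{eq:exp}
\Big|q(u+z)-q(u)-q(z)+2\beta(u)\int z\Big|\le Cr^{1+n/2}\|u\|\,\|z\| .
\end{equation}

First impose the $k$ linear conditions $u\perp\varphi_1,\dots,\varphi_{k-1}$ and
$\beta(u)=0$. Then $q(u)\ge0$. Also $q(z)\ge cr^{-2s}\|z\|^2$ for small $r$, since
$\lambda_1(B_r)=r^{-2s}\lambda_1(B_1)$. Hence
\[
q(u+z)\ge cr^{-2s}\|z\|^2-Cr^{1+n/2}\|u\|\,\|z\|\ge-Cr^{n+2s+2}\|u\|^2 .
\]
As $\|u\|\le\|u+z\|$, the second formula in \eqref{eq:minmax} gives
\begin{equation}\label{eq:lower}
\lambda_{k+1}(\Omega\cup B_r)\ge\lambda-Cr^{n+2s+2}.
\end{equation}

Next fix a bump function $\zeta\in C_c^\infty(\{|x|<1\})$, multiplied by a constant so that
$\E(\zeta)=\int\zeta=:\kappa>0$. For $u\in Z:=\operatorname{span}\{\varphi_1,\dots,\varphi_k\}$
take
\[
z(y)=\beta(u)\,r^{2s}\,\zeta\big((y-x_0)/r\big).
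\]
The sums $u+z$ form a space of dimension $k$. By scaling,
\[
q(z)\le\E(z)=\beta(u)\int z=\kappa r^{n+2s}\beta(u)^2,\qquad \|z\|\le Cr^{2s+n/2}\|u\| .
\]
Since $q\le0$ on $Z$, we have $q(u)\le r^{n+2s}q(u)$ for $r\le1$, and \eqref{eq:exp} gives
\[
q(u+z)\le r^{n+2s}\big(q(u)-\kappa\beta(u)^2+Cr\|u\|^2\big).
\]
On $Z$ the form $q$ vanishes only at multiples of $\varphi_k$, and
$\beta(\varphi_k)\ne0$. So $q-\kappa\beta^2$ is negative definite on $Z$. For small $r$ we
also have $\|u+z\|\le2\|u\|$, and the first formula in \eqref{eq:minmax} gives
\[
\lambda_k(\Omega\cup B_r)\le\lambda-cr^{n+2s}.
\]
Together with \eqref{eq:lower}, this proves the lemma.
\end{proof}

We now exchange the ball for a small deformation of $\Omega$.

\begin{prop}\label{prop:split}
Let $n\ge2$ and assume \eqref{eq:mult}. Then every neighbourhood of $0$ in $\U$ contains a
map $\psi$ with $\lambda_k(\Omega_\psi)<\lambda_l(\Omega_\psi)$.
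\end{prop}

\begin{proof}
Let $p$ be a point of $\overline\Omega$ nearest to $x_0$, and let $S_\eta$ be the open
$\eta$-neighbourhood of the segment $[p,x_0]$. The segment meets $\overline\Omega$ only at
$p$, and it has measure zero because $n\ge2$. Therefore
\begin{equation}\label{eq:tube}
|S_\eta|\to0\quad\text{and}\quad\sup_{x\in\Omega\cap S_\eta}|x-p|\to0\qquad\text{as }\eta\to0 .
\end{equation}

Let $Y_\rho$ be the space of those $\psi\in C^1$ that vanish outside $S_\rho$. For
$\psi\in\U\cap Y_\rho$, the sets $\Omega_\psi$ and $\Omega$ coincide outside $S_\rho$. By
\eqref{eq:tube} and Lemma~\ref{lem:stab}, we thus have
$\lambda_j(\Omega_{\psi_m})\to\lambda_j(\Omega)$ for any sequence
$\psi_m\in\U\cap Y_{1/m}$. So we can fix $\rho<|x_0-p|$ such that \eqref{eq:gap} holds for
\emph{all} $\psi\in\U\cap Y_\rho$, however large their norm. Let $\V$ be the connected
component of $0$ in $\U\cap Y_\rho$. By Lemma~\ref{lem:cont}, it suffices to find a single
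$\psi\in\V$ with $\lambda_k(\Omega_\psi)<\lambda_l(\Omega_\psi)$.

Fix $r<\rho/2$ as in Lemma~\ref{lem:ball} and put $A=\Omega\cup B_r$, so that
$\lambda_k(A)<\lambda_l(A)$. For $0<\eta<r$ pick a point $a\in\Omega\cap S_\eta$. Since
$S_\eta$ is convex, there is $\chi_1\in C_c^\infty(S_\eta)$ equal to $1$ on $[a,x_0]$. Take
also $\chi_2\in C_c^\infty(B_{r+\eta})$ equal to $1$ on $B_r$. Let $\Phi_t$ and $\Psi_t$ be
the flows of the vector fields
\[
\chi_1(x)\,(x_0-a)\qquad\text{and}\qquad\chi_2(x)\,(x-x_0).
\]
We have $\Phi_1(a)=x_0$, so the open set $\Phi_1(\Omega)$ contains $B_{re^{-\tau}}$ for some
$\tau>0$. The map $\Psi_\tau$ sends this ball onto $B_r$. Hence
$\psi_\eta:=\Psi_\tau\circ\Phi_1-I$ satisfies $B_r\subset\Omega_{\psi_\eta}$. The path
$t\mapsto\Psi_{t\tau}\circ\Phi_t-I$, $0\le t\le1$, lies in $\U\cap Y_\rho$, so
$\psi_\eta\in\V$.

Finally, $\psi_\eta$ vanishes outside $S_\eta\cup B_{r+\eta}$, and $B_{r+\eta}$ does not meet
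$\Omega$. Therefore
\[
\Omega_{\psi_\eta}\smallsetminus A\subset S_\eta\cup(B_{r+\eta}\smallsetminus B_r),\qquad
A\smallsetminus\Omega_{\psi_\eta}\subset\Omega\cap S_\eta .
\]
By \eqref{eq:tube} and Lemma~\ref{lem:stab},
$\lambda_j(\Omega_{\psi_\eta})\to\lambda_j(A)$ as $\eta\to0$. Thus
$\lambda_k(\Omega_{\psi_\eta})<\lambda_l(\Omega_{\psi_\eta})$ for small $\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The case $n=1$ is Theorem~\ref{thm:interval}, so let $n\ge2$. For each $j$, the set
$\mathcal O_j$ of those $\psi\in\U$ for which $\lambda_j(\Omega_\psi)$ is simple is open, by
continuity of the eigenvalues. We show that it is dense in $\U$.

Given a nonempty open set $\mathcal O\subset\U$, choose $\psi_0\in\mathcal O$ for which the
multiplicity of $\lambda_j(\Omega_{\psi_0})$ is least. Suppose that this eigenvalue is
multiple, and let $k,\dots,l$ be the indices it occupies. Proposition~\ref{prop:split},
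applied to the open set $\Omega_{\psi_0}$, provides arbitrarily small $\phi\in C^1$ such that
\[
\psi:=(I+\phi)\circ(I+\psi_0)-I=\psi_0+\phi\circ(I+\psi_0)
\]
satisfies $\lambda_k(\Omega_\psi)<\lambda_l(\Omega_\psi)$. Since
$\|\psi-\psi_0\|_{C^1}\le C\|\phi\|_{C^1}$, for small $\phi$ we have $\psi\in\mathcal O$
and \eqref{eq:gap} holds. Then $\lambda_j(\Omega_\psi)$ has smaller multiplicity than
$\lambda_j(\Omega_{\psi_0})$, a contradiction. Hence $\psi_0\in\mathcal O_j$.

By Baire's theorem, $\bigcap_j\mathcal O_j$ is dense in $\U$. In particular it contains a
map $\psi$ with $\|\psi\|_{C^1}<\varepsilon$. \qed

\section{Proof of Theorem \ref{thm:interval}}\label{sec:interval}

Suppose that the eigenspace $E$ of some eigenvalue $\lambda$ has dimension at least $2$, and
again put $q(u,v)=\E(u,v)-\lambda\int uv$. If $v\in\Hs(\Omega)$ and $\int v=0$, then the
primitive $V(x)=\int_{-\infty}^xv$ lies in $H^1(\R)$ and vanishes outside the interval
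$\Omega$, so $V\in\Hs(\Omega)$. Let $u\in E$ have integral zero and primitive $U$. The
Fourier expression in \eqref{eq:form} gives $q(U,v)=-q(u,V)=0$ for every such $v$.
Consequently
\begin{equation}\label{eq:prim}
q(U,v)=\gamma(u)\int v\qquad\text{for all }v\in\Hs(\Omega),
\end{equation}
where the number $\gamma(u)$ depends linearly on $u$.

We can choose $0\ne u\in E$ with $\int u=0$ and $\gamma(u)=0$. Indeed, if some $v\in E$ has
$\int v\ne0$, then inserting it in \eqref{eq:prim} shows that the second condition follows
from the first. If not, the first condition holds on all of $E$. Either way, only one
linear condition has to be met.

For this $u$ we have $0\ne U\in E$. The function $w=(xU)'=U+xu$ belongs to $\Hs(\Omega)$,
and $\hat w=-\xi\,\partial_\xi\hat U$. Since $q(U,w)=q(U)=0$,
\begin{align*}
0=2q(U,w)&=-\int(|\xi|^{2s}-\lambda)\,\xi\,\partial_\xi|\hat U|^2\,d\xi\\
&=\int\big((1+2s)|\xi|^{2s}-\lambda\big)|\hat U|^2\,d\xi=2s\,\E(U)>0 ,
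\end{align*}
which is absurd. The integration by parts has no boundary terms: as $U,U',w\in H^s(\R)$,
the function $(|\xi|^{2s}-\lambda)\,\xi\,|\hat U|^2$ and its derivative are integrable. \qed

\section{Appendix}

We check that the conclusion of Theorem~\ref{thm:main} also holds when $\Omega\subset\R$ is
a union of bounded intervals $\omega_1,\dots,\omega_N$ with disjoint closures, numbered from
left to right. Any small displacement of the endpoints is induced by a map $\psi$ of small
$C^1$ norm. The eigenvalues on $\omega_i$ are $|\omega_i|^{-2s}\lambda_j((0,1))$. By
Theorem~\ref{thm:interval}, after an arbitrarily small change of the lengths we may therefore
assume that the direct sum $L$ of the $N$ Dirichlet operators has simple spectrum.

Translate $\omega_i$ by $it$, where $t\ge0$. By \eqref{eq:R}, which is valid in every
dimension, the Dirichlet operator of the resulting union is unitarily equivalent to $L+K_t$.
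Here $K_t$ is the integral operator whose kernel on $\omega_i\times\omega_j$ is
$-C_{1,s}|x-y+(i-j)t|^{-1-2s}$ if $i\ne j$, and $0$ if $i=j$. It is analytic in $t$, and in
operator norm $\|K_t\|\to0$ as $t\to\infty$ and $\int_0^\infty\|K_t'\|\,dt<\infty$.

We use Rellich's theorem \cite[Chapter~VII, Theorem~3.9]{Kato}: if a selfadjoint operator
with compact resolvent is perturbed by bounded selfadjoint operators depending analytically
on $t$ in an interval, then all the eigenvalues, with multiplicity, and an orthonormal basis
of eigenvectors can be chosen analytic in $t$. The resulting eigenvalue branches
$\sigma_j(t)$ of $L+K_t$ satisfy $|\sigma_j'(t)|\le\|K_t'\|$, so they have finite limits as
$t\to\infty$. The ordered eigenvalues of $L+K_t$ and of $L$ differ by at most $\|K_t\|$.
Hence, if two branches were identical, their limit would be a multiple eigenvalue of $L$,
which has none. So the branches are pairwise distinct outside a countable set of values of
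$t$, and we take a small $t$ outside this set.

\end{document}
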